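\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The rate of convergence of Ginzburg-Landau vortices]{On the rate of convergence of vortices for the Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeroes of Ginzburg-Landau minimizers on a planar domain approach a minimum point of the renormalized energy as $\e\to0$, and Bethuel, Brezis and H\'elein asked for the rate. We show that it is $\e^2$ at a non-degenerate minimum, and we identify the leading coefficient. In general the distance from the set of minimum points is bounded by a power of $\e$, and each of the rates $\e^{2/(2k-1)}$, $k\geq1$, occurs on a disc. We also find the term of order $\e^2$ in the minimal energy, and deduce that a minimum point of the renormalized energy need not be a limit of solutions.
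\end{abstract}

\maketitle

\section{Introduction}
In the Ginzburg-Landau description of superfluids and superconductors, the state of a sample is a complex-valued function whose zeroes are the vortices. With no magnetic field and with prescribed boundary values, equilibrium states solve
\begin{equation}\label{GL}
\left\{\begin{array}{ll}
-\Delta u=\e^{-2}u(1-|u|^2)&\hbox{in }\Omega\\
u=g&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^2\simeq\C$ is smooth, bounded and simply connected, $g:\partial\Omega\to S^1$ is smooth, and $\e>0$ measures the size of a vortex core. Solutions are the critical points in $H^1_g(\Omega,\C)$ of
$$E_\e(u)=\frac12\int_\Omega|\nabla u|^2+\frac1{4\e^2}\int_\Omega(1-|u|^2)^2.$$

\medskip\noindent The model for a single vortex is the entire solution $U=S(r)e^{i\theta}$ of $-\Delta U=U(1-|U|^2)$. Its profile is increasing, with $S(0)=0<S'(0)$, and
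\begin{equation}\label{S}
S=1-\frac1{2r^2}+O(r^{-4}),\qquad S'=O(r^{-3}),\qquad S''=O(r^{-4})
\end{equation}
as $r\to\infty$, see \cite{HeHe,PaRi}. The energy density of $U$ is then $\frac1{2r^2}-\frac1{4r^4}+O(r^{-6})$, so that for a universal constant $\gamma$ the energy of $U$ in $B_R$ is
\begin{equation}\label{gamma}
\pi\ln R+\gamma+\frac{\pi}{4R^2}+O(R^{-4}).
\end{equation}

\medskip\noindent To describe several vortices, fix $d_1,\dots,d_n\in\{-1,1\}$ with $\sum_jd_j=\deg g$. For distinct points $b=(b_1,\dots,b_n)$ in $\Omega$, let $\theta_j$ be the polar angle around $b_j$. The canonical harmonic map is $u_b=e^{i\varphi_b}$, where $\varphi_b-\sum_jd_j\theta_j$ is harmonic in $\Omega$ and $u_b=g$ on $\partial\Omega$. With $v_b=\nabla\varphi_b$ and $\Omega_\delta(b)=\Omega\setminus\bigcup_jB_\delta(b_j)$, the renormalized energy is
$$W(b)=\lim_{\delta\to0}\Big[\frac12\int_{\Omega_\delta(b)}|v_b|^2-\pi n\ln\frac1\delta\Big].$$
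Suppose that $n=\deg g>0$, so that all $d_j=1$, and let $u_\e$ minimize $E_\e$. By the results of Bethuel, Brezis and H\'elein \cite{BBH} and Struwe \cite{Str}, every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{conv}
u_\e\to u_a\quad\hbox{in }C^1_{loc}(\overline\Omega\setminus\{a_1,\dots,a_n\}),
\end{equation}
where $a$ belongs to the compact set $\mathcal M$ of minimum points of $W$. Moreover, $u_\e$ has exactly $n$ zeroes $a^\e=(a^\e_1,\dots,a^\e_n)\to a$, and $E_\e(u_\e)=n(\pi|\ln\e|+\gamma)+\min W+o(1)$.

\medskip\noindent One of the questions left open in \cite[Chapter XI]{BBH} is to estimate $|a^\e-a|$. In the absence of vortices the sharp bound $\|u_\e-u_0\|_\infty\leq C\e^2$ was proved in \cite{BBH1}. With vortices the problem is more delicate, because their location is decided by a bounded term in a diverging energy. Quantitative results near the zeroes go back to Comte and Mironescu \cite{CoMi}. Further estimates come from the gluing constructions of \cite{PaRi,DKM} and from the refined energy bounds of \cite{JeSp}. For the Gross-Pitaevskii flow in $\R^2$, solutions with an asymptotic expansion of the vortex paths have recently been constructed in \cite{DJM}. To our knowledge, for \eqref{GL} neither the leading term of $a^\e-a$ nor that of the $o(1)$ in the energy has been determined.

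\medskip\noindent Both turn out to be governed by the function
\begin{equation}\label{A}
A(b)=\frac14\lim_{\delta\to0}\Big[\int_{\Omega_\delta(b)}|v_b|^4-\frac{\pi n}{\delta^2}-\frac2\pi|\nabla W(b)|^2\ln\frac1\delta\Big],
\end{equation}
which we will show to be smooth. Its analogue in $\R^2$ is the correlation term of Ovchinnikov and Sigal \cite{OvSi}. That term vanishes at equilibria, as proved by Esposito \cite{Esp} for centered regular polygons and by Kurzke \cite{Kur} in general. On a bounded domain it does not, and we have the following result, which requires neither minimality nor non-degeneracy.

\begin{theorem}\label{T1}
Let $u_\e$ be solutions of \eqref{GL} satisfying \eqref{conv} along a sequence $\e\to0$, with $d_j=\pm1$. For small $\e$ the map $u_\e$ has exactly $n$ zeroes $a^\e\to a$, and
\begin{align}
\nabla W(a^\e)&=\e^2\nabla A(a)+o(\e^2),\label{force}\\
E_\e(u_\e)&=n(\pi|\ln\e|+\gamma)+W(a^\e)-\e^2A(a)+o(\e^2).\label{energy}
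\end{align}
In particular, if $D^2W(a)$ is invertible, then
$$a^\e=a+\e^2D^2W(a)^{-1}\nabla A(a)+o(\e^2).$$
\end{theorem}

\noindent For minimizers we obtain the next term of the energy and a selection rule inside $\mathcal M$.

\begin{theorem}\label{T2}
Let $n=\deg g>0$. As $\e\to0$,
$$\min_{H^1_g}E_\e=n(\pi|\ln\e|+\gamma)+\min W-\e^2\max_{\mathcal M}A+o(\e^2).$$
Every limit of the zeroes $a^\e$ of minimizers maximizes $A$ on $\mathcal M$. Moreover, $\dist(a^\e,\mathcal M)=O(\e^\beta)$ for some $\beta=\beta(\Omega,g)>0$.
\end{theorem}

\medskip\noindent At a critical point of $W$ the integral in \eqref{A} reduces to a boundary term, which can be computed in examples. In this way we see that the rate $\e^2$ is optimal and that no exponent $\beta$ works for all data. The examples also concern the converse of \eqref{conv}. A critical point of $W$ is known to be a limit of solutions under non-degeneracy or suitable topological assumptions \cite{Lin,LiLi,PaRi,DKM}. Some assumption is indeed necessary, even at a global minimum.

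\begin{theorem}\label{T3}
(i) For every integer $k\geq1$ there are a disc $\Omega$ and a real-analytic $g$ of degree one such that $\mathcal M=\{a\}$ and the zero of any minimizer satisfies
$$|a^\e-a|=(c+o(1))\,\e^{\frac2{2k-1}},\qquad c>0.$$
When $k=1$ the minimum is non-degenerate.

\noindent(ii) For every $n\geq2$ there are real-analytic $\Omega$ and $g$, with $\deg g=n$, such that $W$ has a closed curve of critical points of which at most two, up to relabelling, occur in \eqref{conv} for solutions of \eqref{GL}. When $n=2$ this curve is $\mathcal M$.
\end{theorem}

\medskip\noindent The main step is to show that at distance $r$ from a zero the solution agrees with a radial vortex up to an error $(r+\e)^{3/2}$. Since the exponent is larger than $1$, the cores then leave no trace at order $\e^2$ beyond their radial part.

\section{The vortex cores}
\noindent Let $u_\e$ be as in Theorem \ref{T1} and set $\rho=|u_\e|$. Recall that $\rho\leq1$ and $|\nabla u_\e|\leq C/\e$, see \cite{BBH1}. Fix $r_0>0$ so that the closed discs $\overline B_{5r_0}(a_j)$ are disjoint and contained in $\Omega$.

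\medskip\noindent We begin away from the vortices. The function $\eta=1-\rho^2$ vanishes on $\partial\Omega$ and solves
$$-\Delta\eta+2\e^{-2}\rho^2\eta=2|\nabla u_\e|^2.$$
On compact subsets of $\overline\Omega\setminus\{a_j\}$, \eqref{conv} and the maximum principle give $\eta\leq C\e^2$. Hence $|\Delta\eta|\leq C$ and, by interpolation, $|\nabla\eta|\leq C\e$. For $x\in\Omega\setminus\{a_j\}$ the functions $\e^{-2}\eta(x+\e\,\cdot)$ thus converge in $C^1_{loc}$ to the only bounded solution of $-\Delta Y+2Y=2|v_a(x)|^2$, which is constant. We have shown that
\begin{equation}\label{out}
\begin{gathered}
\e^{-2}(1-\rho^2)\to|v_a|^2\quad\hbox{and}\quad\e^{-1}\nabla\rho\to0\quad\hbox{a.e. in }\Omega,\\
\hbox{with uniform bounds on compact subsets of }\overline\Omega\setminus\{a_1,\dots,a_n\}.
\end{gathered}
\end{equation}
The Pohozaev identity on $B=B_{5r_0}(a_j)$ now yields
\begin{equation}\label{mass}
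\frac1{\e^2}\int_B\eta^2=5r_0\int_{\partial B}\Big(|\partial_\tau u_\e|^2-|\partial_\nu u_\e|^2+\frac{\eta^2}{2\e^2}\Big)\to2\pi,
\end{equation}
because $\varphi_a-d_j\theta_j$ is harmonic in $B$.

\medskip\noindent Since $d_j\neq0$, there is a zero $a_j^\e\to a_j$ of $u_\e$. By \cite{BMR}, an entire solution $u$ with $\int(1-|u|^2)^2<\infty$ has $\int(1-|u|^2)^2=2\pi d^2$, where $d$ is its degree at infinity. By \cite{Mir}, if $d=\pm1$ then $u$ is $U$ or $\overline U$ up to a translation and a constant phase. In view of \eqref{mass}, any limit of $u_\e(a_j^\e+\e\,\cdot)$ is therefore $e^{i\alpha}U$ or $e^{i\alpha}\overline U$, and it carries all of the mass in \eqref{mass}. Together with the gradient bound, this shows that for every $\eta_0>0$ there is $K\geq3$ such that, for small $\e$,
\begin{equation}\label{neck}
1-\rho^2\leq\eta_0\quad\hbox{for }K\e\leq|x-a_j^\e|\leq4r_0.
\end{equation}
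Consequently the limit has degree $d_j$. As $DU(0)$ is invertible, $a_j^\e$ is the only zero near $a_j$.

\medskip\noindent Write $u_\e=\rho e^{i(d_j\theta+\psi)}$ in polar coordinates $(r,\theta)$ centered at $a_j^\e$, and let $S_\e=S(r/\e)$, which is comparable to $r/(r+\e)$. The purpose of this section is to prove that for $0<r\leq r_0$
\begin{gather}
\frac{|\rho-S_\e|}{S_\e}+\e|\nabla(\rho-S_\e)|\leq\frac{C\e^2}{(r+\e)^{1/2}},\label{in1}\\
S_\e|\nabla\psi|\leq C(r+\e)^{1/2}.\label{in2}
\end{gather}
By conjugation we may take $d_j=1$. Set $L=r_0/\e$ and $w(y)=e^{-i\alpha_\e}u_\e(a_j^\e+\e y)$, with $\alpha_\e$ chosen so that $\int_{B_1}\overline Uw>0$. Then $w\to U$ in $C^2_{loc}$. For the rest of the section we work in the variable $y$, with $r=|y|$ and $w=\rho e^{i(\theta+\psi)}$, the branch being chosen so that $\psi\to0$ locally. The equation becomes
\begin{equation}\label{polar}
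\dv\big(\rho^2\nabla(\theta+\psi)\big)=0,\qquad-\Delta\rho+\rho|\nabla(\theta+\psi)|^2=\rho(1-\rho^2).
\end{equation}

\medskip\noindent We first need the rough bounds
\begin{equation}\label{rough}
|\nabla\psi|\leq\frac Cr,\qquad1-\rho+|\nabla\rho|\leq\frac C{r^2}\qquad\hbox{for }1\leq r\leq4L,
\end{equation}
which follow from arguments in \cite{BMR,BBH1,BBO}. Testing the first equation in \eqref{polar} with $\psi$ on $D=\{K<r<4L\}$ gives
$$\int_D\rho^2|\nabla\psi|^2=\int_D(1-\rho^2)\nabla\theta\cdot\nabla\psi+\int_{\partial D}\rho^2\psi\,\partial_\nu\psi.$$
The field $\im(\overline w\nabla w)$ is smooth and divergence-free, so $\rho^2\partial_r\psi$ has zero mean on every circle. We may thus subtract a constant from $\psi$ on each component of $\partial D$, and the boundary term is bounded. By \eqref{mass} and the Cauchy-Schwarz inequality, $\int_D|\nabla\psi|^2\leq C$.

For $r\leq2K$ and for $r\geq L$, \eqref{rough} is already known. Given $2K\leq R=|y_0|\leq L$, rescale $B_{R/2}(y_0)$ to a disc of radius $\frac12$, and shrink this disc slightly at each of the following steps. The phase $\phi=\theta+\psi$ has $\|\nabla\phi\|_2\leq C$. If $\eta_0$ in \eqref{neck} is a small universal constant, the Calder\'on-Zygmund estimates improve this to $\|\nabla\phi\|_6\leq C$. The function $t=R^2(1-\rho)\in[0,R^2]$ solves
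$$-R^{-2}\Delta t+\rho(1+\rho)t=\rho|\nabla\phi|^2,\qquad\rho(1+\rho)\geq1.$$
Since $(1-R^{-2}\Delta)^{-1}$ is positive and is a contraction on every $L^p(\R^2)$, comparison gives $\|t\|_p\leq\|\nabla\phi\|_{2p}^2+CR^2e^{-cR}$. With $p=3$ we see that $\Delta\rho$ is bounded in $L^3$. Hence $\rho$ is bounded in $C^1$, and $\nabla\phi$ is bounded by the Schauder estimates. With $p=\infty$ we get $t\leq C$, then $|\Delta\rho|\leq C$, and by interpolation $|\nabla\rho|\leq C/R$. Scaling back proves \eqref{rough}.

\medskip\noindent We now compare $w$ with $U$ by a blow-up argument in a weighted norm, of the kind used for the linear theory in \cite{PaRi,DKM}. With $s=\rho-S$, \eqref{polar} gives
\begin{equation}\label{diff}
-\Delta s+q\,s=-\rho\nabla\psi\cdot(2\nabla\theta+\nabla\psi),\qquad
\rho\Delta\psi=-2(\nabla s\cdot\nabla\theta+\nabla\rho\cdot\nabla\psi),
\end{equation}
where $q=\rho^2+\rho S+S^2-1+r^{-2}$. Enlarging $K$, we have $1\leq q\leq3$ for $r\geq K$. We claim that
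\begin{equation}\label{M}
M:=\|w-U\|_{C^1(B_{2K})}+\sup_{K\leq r\leq3L}r^{-1/2}|\nabla\psi|\leq CL^{-3/2}.
\end{equation}
Assume instead that $ML^{3/2}\to\infty$ along a subsequence. By \eqref{rough}, the right-hand side of the first equation in \eqref{diff} is $O(Mr^{-1/2})$, and so is $s$ on the circles $r=K$ and $r=3L$. Notice that
\begin{equation}\label{barrier}
(-\Delta+1)r^{-m}\geq\tfrac12r^{-m}\qquad\hbox{for }r\geq3,\quad m\in\{\tfrac12,\tfrac32\}.
\end{equation}
The maximum principle, interior estimates on unit discs and the second equation in \eqref{diff} then give
\begin{equation}\label{sM}
|s|+|\nabla s|\leq CMr^{-1/2},\qquad|\Delta\psi|\leq CMr^{-3/2}\qquad\hbox{for }K\leq r\leq2L.
\end{equation}

Suppose first that $|\nabla\psi(y_\e)|\geq\frac12MR^{1/2}$ at points with $R=|y_\e|\to\infty$, $R\leq3L$. By \eqref{rough} we have $MR^{3/2}\leq C$, so $R/L\to0$. By \eqref{sM}, a subsequence of $M^{-1}R^{-1/2}(\partial_1\psi-i\partial_2\psi)(Rz)$ converges locally uniformly in $\C\setminus\{0\}$ to a holomorphic function. This function is bounded by $|z|^{1/2}$, hence vanishes identically. On the other hand its modulus is at least $\frac12$ somewhere on $|z|=1$, which is absurd.

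It follows that $M\leq C\|w-U\|_{C^1(B_{R_1})}$ for some fixed $R_1$. By \eqref{sM} and the definition of $M$, the maps $(w-U)/M$ are locally bounded. Along a subsequence they converge in $C^1_{loc}$ to a solution $V\not\equiv0$ of
\begin{equation}\label{lin}
-\Delta V=(1-|U|^2)V-2\re(\overline UV)U,
\end{equation}
with $V(0)=0$ and $\im\int_{B_1}\overline UV=0$. Every bounded solution of \eqref{lin} is a real linear combination of $iU$, $\partial_1U$ and $\partial_2U$, see \cite[Chapter 3]{PaRi} and also \cite{DFK}. Our two normalizations exclude all non-trivial combinations. To reach a contradiction it is thus enough to show that $V$ is bounded.

Write $V=e^{i\theta}(\sigma+iS\Psi)$, where $\sigma=\lim s/M$ and $\Psi=\lim\psi/M$. For $r\geq K$ we have
\begin{equation}\label{limsys}
\begin{gathered}
-\Delta\sigma+(3S^2-1+r^{-2})\sigma=-2S\nabla\theta\cdot\nabla\Psi,\\
S\Delta\Psi=-2(\nabla\sigma\cdot\nabla\theta+\nabla S\cdot\nabla\Psi),
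\end{gathered}
\end{equation}
with $|\nabla\Psi|\leq r^{1/2}$, $|\sigma|+|\nabla\sigma|\leq Cr^{-1/2}$ and $|\Delta\Psi|\leq Cr^{-3/2}$. The Cauchy transform of $\frac14\Delta\Psi\,\mathbf 1_{\{r>K\}}$ is $O(r^{-1/2})$. It differs from $\partial_z\Psi$ by a function which is holomorphic in $\{r>K\}$ and is $O(r^{1/2})$. Therefore $\nabla\Psi=p+O(r^{-1/2})$ for some $p\in\R^2$. For any other entire solution $Z$ of \eqref{lin}, Green's formula reads
\begin{equation}\label{green}
\re\int_{\partial B_R}\big(\overline Z\,\partial_rV-\overline V\,\partial_rZ\big)=0.
\end{equation}
Taking $Z=\partial_eU$, $e\in\R^2$, and letting $R\to\infty$, we find
$$0=\int_{\partial B_R}S^2\,\partial_e\theta\,\Big(\partial_r\Psi+\frac\Psi R\Big)+o(1)=2\pi\,e\cdot p^\perp+o(1).$$
Thus $p=0$. Returning to \eqref{limsys} and using \eqref{barrier} with $m=\frac32$, we get $|\sigma|+|\nabla\sigma|\leq Cr^{-3/2}$ and then $|\Delta\Psi|\leq Cr^{-5/2}$. Since $\Psi$ is single-valued, the Cauchy transform now gives $\nabla\Psi=c\nabla\ln r+O(r^{-3/2})$, and \eqref{green} with $Z=iU$ forces $c=0$. Hence $V$ is bounded, and \eqref{M} is proved.

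\medskip\noindent The derivation of \eqref{sM} remains valid with $M$ replaced by $L^{-3/2}$. In the original variables this gives \eqref{in1}-\eqref{in2} outside $B_{K\e}(a_j^\e)$. For $|y|\leq K$ we use $w(0)=U(0)=0$: by \eqref{M},
$$\Big|\frac wU-1\Big|+|y|\,\Big|\nabla\frac wU\Big|\leq C\e^{3/2},$$
and \eqref{in1}-\eqref{in2} follow there as well.

\section{The second-order expansions}
\noindent We first collect some facts on $W$ and $A$. Near $b_j$ write $\varphi_b=d_j\theta_j+H_j$, with $H_j$ harmonic, and let $r=|x-b_j|$. The function $f_b=2i\partial_z\varphi_b$ is meromorphic, $|f_b|=|v_b|$, and
$$f_b(z)=\frac{d_j}{z-b_j}+c_j+O(r),\qquad|c_j|=|\nabla H_j(b_j)|.$$
In complex notation, the formula of \cite[Chapter VIII]{BBH} for the differential of $W$ is
\begin{equation}\label{dW}
dW(b)\xi=-2\pi\re\sum_jd_jc_j\xi_j,\qquad\xi\in\C^n.
\end{equation}
The $c_j$ are real-analytic in $b$, and hence so is $W$. With $p=\nabla H_j(b_j)$ we have
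$$|v_b|^4=\frac1{r^4}+\frac{4d_j}{r^2}\nabla\theta_j\cdot\nabla H_j+4(\nabla\theta_j\cdot p)^2+\frac{2|p|^2}{r^2}+O\Big(\frac1r\Big).$$
The derivatives of the remainder with respect to $b$, at fixed $x-b_j$, are also $O(1/r)$. On circles around $b_j$ the second term has mean zero, while the next two together have mean $4|p|^2/r^2$. By \eqref{dW}, $8\pi\sum_j|c_j|^2=\frac2\pi|\nabla W|^2$. The limit in \eqref{A} therefore exists locally uniformly with all derivatives in $b$, and $A$ is smooth.

Given $\xi$, choose $X\in C_c^\infty(\Omega,\R^2)$ with $X=\xi_j$ on $B_{2r_0}(a_j)$. For $b$ near $a$ set
$$\zeta_b=\frac d{dt}\Big|_{t=0}\varphi_{b+t\xi}\circ(\mathrm{id}+tX).$$
This function is smooth on $\overline\Omega$, depends smoothly on $b$ and vanishes on $\partial\Omega$. Away from the $b_j$ it differs from $X\cdot v_b$ by a harmonic function, whence
\begin{equation}\label{zeta}
\Delta\zeta_b=\dv(Jv_b)\quad\hbox{in }\Omega,\qquad J=DX+DX^T-(\dv X)I.
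\end{equation}
Let $\Sigma_m(v)=|v|^{m-2}v\otimes v-\frac1m|v|^mI$. For $\delta<r_0$, the change of variables $\mathrm{id}+tX$ gives
$$\frac d{dt}\Big|_{t=0}\frac1m\int_{\Omega_\delta(b+t\xi)}|v_{b+t\xi}|^m=\int_{\Omega_\delta(b)}|v_b|^{m-2}v_b\cdot\nabla\zeta_b-\int_\Omega\Sigma_m(v_b):DX.$$
We let $\delta\to0$. For $m=2$, since $\dv v_b=0$ in $\mathcal D'(\Omega)$, we get
\begin{equation}\label{dW2}
dW(b)\xi=-\int_\Omega\Sigma_2(v_b):DX.
\end{equation}
For $m=4$ we use that radial multiples of $\nabla\theta_j$ are orthogonal to gradients on annuli centered at the vortex. If $\nabla W(a)=0$, the logarithmic term in \eqref{A} has zero derivative at $a$, and we get
\begin{equation}\label{dA}
dA(a)\xi=\int_\Omega G_0\cdot\nabla\zeta_a-\int_\Omega\Sigma_4(v_a):DX,
\end{equation}
where
$$G_0=|v_a|^2v_a-\sum_j\mathbf 1_{B_{r_0}(a_j)}\frac{d_j\nabla\theta_j}{|x-a_j|^2}.$$

\medskip\noindent Let us prove \eqref{force}. From now on $b=a^\e$. As $\Omega$ is simply connected, we can write $u_\e=\rho u_be^{i\chi}$ with $\chi$ single-valued and $\chi=0$ on $\partial\Omega$. By \eqref{in2}, $\chi\in W_0^{1,p}(\Omega)$ for all $p<2$. The smooth field $\rho^2(v_b+\nabla\chi)=\im(\overline u_\e\nabla u_\e)$ is divergence-free. In the sense of distributions, so are $v_b$ and the terms of the sum below. Hence
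\begin{equation}\label{chi}
\Delta\chi=\dv G_\e,\qquad G_\e=(1-\rho^2)(v_b+\nabla\chi)-\sum_j\mathbf 1_{B_{r_0}(b_j)}(1-S_\e^2)\,d_j\nabla\theta_j.
\end{equation}
In $B_{r_0}(b_j)$ we have $1-\rho^2\leq C\e^2(r+\e)^{-2}$, and \eqref{in1}-\eqref{in2} give
$$|G_\e|=\big|(S_\e^2-\rho^2)d_j\nabla\theta_j+(1-\rho^2)\nabla\psi\big|\leq C\e^2r^{-3/2}.$$
Together with \eqref{out}, this shows that $\e^{-2}G_\e$ is bounded in $L^{5/4}(\Omega)$ and converges a.e., hence in $L^1(\Omega)$, to $G_0$. The Calder\'on-Zygmund estimates for \eqref{chi}, followed by the Sobolev and Caccioppoli inequalities, yield
\begin{equation}\label{chiest}
\|\nabla\chi\|_{L^{5/4}(\Omega)}+\|\nabla\chi\|_{L^2(\operatorname{supp}DX)}\leq C\e^2.
\end{equation}
The stress tensor of $u_\e$ is divergence-free, so that
$$\int_\Omega\Big[\rho^2\Sigma_2(v_b+\nabla\chi)+\Sigma_2(\nabla\rho)-\frac{(1-\rho^2)^2}{4\e^2}I\Big]:DX=0.$$
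Observe that $\Sigma_2(v):DX=\frac12Jv\cdot v$ and $|v|^2\Sigma_2(v)+\frac14|v|^4I=\Sigma_4(v)$. By \eqref{out}, \eqref{dW2} and \eqref{chiest}, the last identity becomes
$$dW(b)\xi=\int_\Omega Jv_b\cdot\nabla\chi-\e^2\int_\Omega\Sigma_4(v_a):DX+o(\e^2).$$
Testing \eqref{zeta} with $\chi$ and \eqref{chi} with $\zeta_b$, we have
$$\int_\Omega Jv_b\cdot\nabla\chi=\int_\Omega\nabla\zeta_b\cdot\nabla\chi=\int_\Omega G_\e\cdot\nabla\zeta_b=\e^2\int_\Omega G_0\cdot\nabla\zeta_a+o(\e^2).$$
In particular $\nabla W(a)=0$. Thus \eqref{dA} applies, and \eqref{force} follows.

\medskip\noindent We turn to \eqref{energy}, and first remove $\chi$ from the energy. In the identity
$$\rho^2|v_b+\nabla\chi|^2=\rho^2|v_b|^2+2\rho^2(v_b+\nabla\chi)\cdot\nabla\chi-\rho^2|\nabla\chi|^2$$
the middle term has zero integral. By \eqref{force} and \eqref{dW},
\begin{equation}\label{H}
|\nabla H_j|\leq C(r+\e^2)\quad\hbox{in }B_{r_0}(b_j).
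\end{equation}
Since $\nabla\chi=\nabla\psi-\nabla H_j$ there, \eqref{in2} and \eqref{conv} imply $\|\rho\nabla\chi\|_\infty\to0$. By \eqref{chiest} we get $\int_\Omega\rho^2|\nabla\chi|^2=o(\e^2)$, that is, $E_\e(u_\e)=E_\e(\rho u_b)+o(\e^2)$.

The computation of $E_\e(\rho u_b)$ will use only \eqref{out}, \eqref{in1} and \eqref{H}. Fix a small $\delta>0$. The terms $o(\e^2)$ below may depend on $\delta$, but the constants in $O(\cdot)$ do not. By \eqref{out}, the energy in $\Omega_\delta(b)$ is
$$\frac12\int_{\Omega_\delta(b)}|v_b|^2-\frac{\e^2}4\int_{\Omega_\delta(a)}|v_a|^4+o(\e^2).$$
The energy in $B_\delta=B_\delta(b_j)$ is $\mathrm I+\mathrm{II}$, where
$$\mathrm I=\int_{B_\delta}\Big(\frac{|\nabla\rho|^2}2+\frac{\rho^2}{2r^2}+\frac{(1-\rho^2)^2}{4\e^2}\Big),\qquad
\mathrm{II}=\int_{B_\delta}\rho^2\Big(d_j\nabla\theta_j\cdot\nabla H_j+\frac{|\nabla H_j|^2}2\Big).$$
The function $S_\e$ solves the Euler-Lagrange equation of $\mathrm I$. With $s=\rho-S_\e$, replacing $\rho$ by $S_\e$ therefore changes $\mathrm I$ by at most
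$$\int_{\partial B_\delta}|s\,\partial_rS_\e|+C\int_{B_\delta}\Big(|\nabla s|^2+\frac{s^2}{r^2}+\frac{s^2}{\e^2}\Big)=o(\e^2)+O(\e^2\delta),$$
in view of \eqref{in1}. By \eqref{gamma},
$$\mathrm I=\pi\ln\frac\delta\e+\gamma+\frac{\pi\e^2}{4\delta^2}+O(\e^2\delta)+o(\e^2).$$
For $\mathrm{II}$ we have
$$\int_{B_\delta}S_\e^2\nabla\theta_j\cdot\nabla H_j=0,\qquad\int_{B_\delta}\frac{|s|}r=O(\e^2\delta^{1/2}),\qquad\int_{B_\delta}(1-\rho^2)|\nabla H_j|^2=O(\e^2\delta^2),$$
so that $\mathrm{II}=\frac12\int_{B_\delta}|\nabla H_j|^2+O(\e^2\delta^{1/2})$. The definition of $W$ gives
$$\frac12\int_{\Omega_\delta(b)}|v_b|^2+\frac12\sum_j\int_{B_\delta(b_j)}|\nabla H_j|^2=W(b)+\pi n\ln\frac1\delta.$$
Adding up, we arrive at
\begin{equation}\label{sum}
\begin{split}
E_\e(\rho u_b)={}&n(\pi|\ln\e|+\gamma)+W(b)-\frac{\e^2}4\Big[\int_{\Omega_\delta(a)}|v_a|^4-\frac{\pi n}{\delta^2}\Big]\\
&+O(\e^2\delta^{1/2})+o(\e^2).
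\end{split}
\end{equation}
Letting $\e\to0$ and then $\delta\to0$ proves \eqref{energy}, and completes the proof of Theorem \ref{T1}.

\medskip\noindent For Theorem \ref{T2} we need a competitor with vortices at an arbitrary $a\in\mathcal M$. Take $b=a$, so that \eqref{H} holds, and set
$$\rho=1-\min\Big\{1,\frac{\dist(x,\partial\Omega)}\e\Big\}\Big[1-S\Big(\frac1{\e|v_a|}\Big)\Big],$$
with $S(\infty)=1$. Then $\rho u_a\in H^1_g$, and \eqref{out} follows from \eqref{S}. Near $a_j$, since $\nabla H_j(a_j)=0$, we have $1/|v_a|=r(1+q)$ with $q=O(r^2)$ and $\nabla q=O(r)$. By \eqref{S}, for small $r$ the left-hand side of \eqref{in1} is at most $Cr^2(1+r/\e)^{-2}\leq C\e^2$. Hence \eqref{sum} applies, and
$$\min E_\e\leq n(\pi|\ln\e|+\gamma)+\min W-\e^2\max_{\mathcal M}A+o(\e^2).$$
Conversely, apply \eqref{energy} to any convergent sequence of minimizers and use $W(a^\e)\geq\min W$. This gives the opposite inequality, and shows that the limit maximizes $A$ on $\mathcal M$.

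Finally, $W$ is real-analytic and $\mathcal M$ is compact. By the \L ojasiewicz inequalities, all critical points near $\mathcal M$ belong to $\mathcal M$, and $\dist(b,\mathcal M)\leq C|\nabla W(b)|^{\beta/2}$ near $\mathcal M$ for some $\beta>0$. By \eqref{force} and compactness, $\nabla W(a^\e)=O(\e^2)$ for the whole family of minimizers. Theorem \ref{T2} is proved.

\section{The correlation term}
\noindent To evaluate $A$ we remove the residues of $f_b^2$. The function
$$f_b^2-\sum_j\frac{2d_jc_j}{z-b_j}$$
has a meromorphic primitive $F$ in $\Omega$, with principal part $-(z-b_j)^{-1}$ at $b_j$. By Stokes' formula and the Laurent expansions at the poles,
\begin{equation}\label{stokes}
\int_{\Omega_\delta(b)}|F'|^2=\frac1{2i}\int_{\partial\Omega}\overline F\,dF+\frac{\pi n}{\delta^2}+O(\delta^2).
\end{equation}
Now expand $|f_b|^4=|F'+\sum_j2d_jc_j(z-b_j)^{-1}|^2$. The integrals of $\overline{F'}(z-b_j)^{-1}$ over $\Omega_\delta(b)$ remain bounded, because the non-integrable terms have mean zero on circles around the poles. The squared modulus of the sum contributes $8\pi\sum_j|c_j|^2\ln\frac1\delta+O(\sum_j|c_j|^2)$. Thus, locally uniformly in $b$,
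$$A(b)=\frac1{8i}\int_{\partial\Omega}\overline F\,dF+O(|\nabla W(b)|).$$
Let $\Phi$ map the unit disc conformally onto $\Omega$, and write $T=(f_b\circ\Phi)^2\Phi'=\sum_{m\in\mathbb Z}T_mz^m$ on $|z|=1$. Parseval's identity turns the last formula into
\begin{equation}\label{parseval}
A(b)=\frac\pi4\sum_{m\neq-1}\frac{|T_m|^2}{m+1}+O(|\nabla W(b)|).
\end{equation}

\begin{remark}
For an equilibrium in $\R^2$ there is no boundary integral in \eqref{stokes}, in agreement with the vanishing results of \cite{Esp,Kur}. Series expansions and Parseval's identity were used in \cite{Esp} to evaluate the correlation term of regular polygons, and we use them for the same purpose in the second example below.
\end{remark}

\medskip\noindent Our examples have a common form. Let $\kappa=1+\lambda z^n$ with $\lambda>0$ small, and define $\Phi$ by $\Phi(0)=0$ and $\Phi'=\kappa^{-2}$. This map is univalent near the closed unit disc, and we let $\Omega$ be the image of the open disc. Given a polynomial $h$, let $g\circ\Phi$ be the unimodular function with the same argument as $z^ne^h/\kappa$.

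For $b_j=\Phi(z_j)$ and $d_j=1$, the map $u_b\circ\Phi$ has the same argument as $\kappa^{-1}e^h\prod_j(z-z_j)(1-\bar z_jz)$. Therefore
\begin{equation}\label{T}
T=(\kappa f-\kappa')^2,\qquad f=h'+\sum_j\Big(\frac1{z-z_j}-\frac{\bar z_j}{1-\bar z_jz}\Big).
\end{equation}
Let $c_j^0$ be the constant term in the Laurent expansion of $f$ at $z_j$. The residue of $T$ at $z_j$ equals both $2c_j$ and $2\kappa(z_j)^2c_j^0$, and so $c_j\,db_j=c_j^0\,dz_j$. Integrating \eqref{dW}, we find that up to an additive constant
\begin{equation}\label{Wz}
W=-\pi\sum_{j\neq l}\ln|z_j-z_l|-\pi\sum_{j,l}\ln|1-\bar z_lz_j|-2\pi\sum_j\re h(z_j).
\end{equation}
In the coordinates $z_j$, then, $\lambda$ does not affect the critical points of $W$. It does affect $A$.

\medskip\noindent To prove Theorem \ref{T3}(i), take $n=1$. Then $\Phi=z/(1+\lambda z)$ and $\Omega$ is a disc. For $k\geq2$ choose $h=\sum_{j=1}^{k-1}\frac{z^{2j}}{2j}$. By \eqref{Wz},
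$$W=2\pi\sum_{j=1}^{k-1}\frac{(\im z_1^j)^2}j+\pi\sum_{j\geq k}\frac{|z_1|^{2j}}j,$$
whose only minimum point is $z_1=0$. As $z_1=x+iy\to0$,
\begin{equation}\label{Wxy}
\partial_yW=4\pi y\,(1+o(1)),\qquad\partial_xW=2\pi x^{2k-1}(1+o(1))+O(y^2).
\end{equation}
On the real axis the error in \eqref{parseval} is $O(|x|^3)$ and the $T_m$ are real, so
$$\partial_xA(0)=\frac\pi2\sum_{m\neq-1}\frac{T_m\,\partial_xT_m}{m+1}.$$
At $z_1=0$ we have $f=Q/z$, with $Q=1+z^2+\dots+z^{2k-2}$, and $\partial_xf=z^{-2}-1$. Since $(1-z^2)Q=1-z^{2k}$, \eqref{T} gives
\begin{align*}
T&=z^{-2}Q^2+2\lambda z^{-1}(Q^2-Q)+O(\lambda^2),\\
\partial_xT&=2(z^{-3}-z^{2k-3})+2\lambda(z^{-2}+1-2z^{2k-2})+O(\lambda^2).
\end{align*}
By parity there is no contribution of order $\lambda^0$. At order $\lambda$ only $m=-2$, $0$, $2k-3$ and $2k-2$ contribute, and in this order they give
$$\partial_xA(0)=\frac{\pi\lambda}2\Big(-2+4-2-\frac{4(k-1)}{2k-1}\Big)+O(\lambda^2)=-\frac{2\pi(k-1)}{2k-1}\lambda+O(\lambda^2).$$
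Fix $\lambda$ so small that $\partial_xA(0)\neq0$, and write $a^\e=\Phi(x_\e+iy_\e)$. By \eqref{force} and \eqref{Wxy},
$$y_\e=O(\e^2),\qquad2\pi x_\e^{2k-1}=\e^2\partial_xA(0)+o(\e^2),$$
which is the desired rate.

For $k=1$, keep the value of $\lambda$ chosen for $k=2$ and take $h=\mu z^2/2$ with $0<\mu<1$. The origin is the only minimum point of $W=-\pi\ln(1-|z_1|^2)-\pi\mu\re z_1^2$, and it is non-degenerate. By \eqref{dA}, $\nabla A(0)$ is continuous in $\mu$, so it is non-zero for $\mu$ close to $1$. Theorem \ref{T1} then gives the rate $\e^2$.

\medskip\noindent To prove Theorem \ref{T3}(ii), take $n\geq2$ and $h=0$, and let $z_1,\dots,z_n$ be the roots of $z^n=te^{in\alpha}$, with $0<t<1$. Then $z_jc_j^0=\frac{n-1}2-\frac{nt^2}{1-t^2}$. These polygons are therefore critical for every $\alpha$ when
\begin{equation}\label{t}
\frac{2t^2}{1-t^2}=1-\frac1n,\qquad\hbox{that is,}\qquad t^2=\frac{n-1}{3n-1}<\frac13.
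\end{equation}
By \eqref{Wz}, $W$ is invariant under a simultaneous rotation of arbitrary points $z_j$. Pairing \eqref{force} with the generator of these rotations, we see that a polygon can occur in \eqref{conv} only if $\partial_\alpha A=0$.

With $\omega=e^{-in\alpha}z^n$ we have $f=nP/z$, where on $|\omega|=1$
$$P=\frac\omega{\omega-t}-\frac{t\omega}{1-t\omega}=\sum_{j\geq0}t^j\omega^{-j}-\sum_{j\geq1}t^j\omega^j.$$
Hence $T=n^2z^{-2}[P+\lambda e^{in\alpha}\omega(P-1)]^2$. Write $P^2=\sum p_j\omega^j$ and $P^2-P=\sum q_j\omega^j$. Multiplying the series and using \eqref{t}, we obtain
\begin{align*}
p_{-j}&=\big(j+\tfrac1n\big)t^j,&q_{-j}&=\big(j-1+\tfrac1n\big)t^j&&(j\geq0),\\
p_j&=\big(j-4+\tfrac1n\big)t^j,&q_j&=\big(j-3+\tfrac1n\big)t^j&&(j\geq1).
\end{align*}
Formula \eqref{parseval} is now exact. It gives $A=A_0+A_1\cos n\alpha+A_2\cos2n\alpha$, with $A_2=O(\lambda^2)$ and
$$A_1=\pi n^4\Lambda\lambda+O(\lambda^3),\qquad\Lambda=\sum_{j\in\mathbb Z}\frac{p_jq_{j-1}}{jn-1}.$$
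The terms of $\Lambda$ with $j\geq2$ are non-negative, because $p_j=tq_{j-1}$. The term $j=1$ equals $\frac tn(3-\frac1n)\geq\frac{5t}{2n}$. The terms with $j\leq0$ add up to
$$-\frac tn\sum_{l\geq0}\Big(l+\frac1n\Big)t^{2l}\geq-\frac tn\sum_{l\geq0}\Big(l+\frac12\Big)3^{-l}=-\frac{3t}{2n}.$$
Thus $\Lambda\geq t/n>0$. For small $\lambda$, the derivative
$$\partial_\alpha A=-n\sin n\alpha\,(A_1+4A_2\cos n\alpha)$$
vanishes only when $e^{in\alpha}=\pm1$. Only the two polygons $z^n=\pm t$ can then occur in \eqref{conv}.

\medskip\noindent Finally, let $n=2$, and for arbitrary $z_1,z_2$ set $\ell=\frac12(|z_1|+|z_2|)$. By \eqref{Wz},
$$e^{-W/\pi}=|z_1-z_2|^2\,|1-\bar z_1z_2|^2(1-|z_1|^2)(1-|z_2|^2)\leq4\ell^2(1-\ell^4)^2,$$
with equality exactly when $z_2=-z_1$. The right-hand side is largest at $\ell^4=\frac15$, which is \eqref{t}. The curve of critical points is therefore $\mathcal M$, and the proof of Theorem \ref{T3} is complete. By Theorem \ref{T2}, in this example the zeroes of the minimizers converge to the single pair $\Phi(\pm5^{-1/4})$.

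\end{document}
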